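# Zapletal's interpretation theorem without sieves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal constructed a canonical functor that carries the regular Hausdorff continuous open images of Čech-complete spaces from a transitive model of set theory to the universe, and he extended it to their Borel subspaces. We give a short, self-contained proof. It rests on one absoluteness lemma for compact spaces and one elementary observation about nested open sets.

## 1. The theorem

Let $M$ be a transitive model of ZFC. Unless stated otherwise, spaces are regular Hausdorff and maps between spaces are continuous. Ground spaces $X,Y,K$, their subsets, and maps between them belong to $M$. Words such as *open*, *compact* and *Borel*, applied to these objects, are evaluated in $M$. For given spaces only a large enough $H_\theta^M$ is used, so the results also apply inside intermediate models.

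We recall the definitions of [Z]. A *preinterpretation* of $(X,\tau)\in M$ is a $T_0$ space $Z$ in $V$, with an assignment $\pi$ of points to points and open sets to open sets, such that:

- $x\in U$ if and only if $\pi(x)\in\pi(U)$;
- $\pi$ preserves the empty set, the whole space, finite intersections, and unions of families in $M$;
- $\pi[\tau]$ is a base of $Z$.

It is a *Borel preinterpretation* if $\pi$ extends to Borel sets, preserving complements and unions of $\omega$-sequences in $M$. A *reduction* of $(Z,\pi)$ to $(Z',\pi')$ is a function $h:Z\to Z'$ with $h(\pi(x))=\pi'(x)$ and $h^{-1}\pi'(U)=\pi(U)$. A bijective reduction is an *equivalence*. A *(Borel) interpretation* is a (Borel) preinterpretation to which all others reduce.

A space is *Čech-complete* if it is a $G_\delta$ in a compact space, and *interpretable* if it is an open image of a Čech-complete space. An *interpretable structure* has interpretable spaces as sorts, finitary Borel relations, and finitary continuous operations with closed or $G_\delta$ domains. A *perfect* map is a closed surjection with compact fibres.

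**Main Theorem (Zapletal).**

1. Every space $X$ of $M$ has an interpretation $\widehat X$ and a Borel interpretation $X^b$. Both are regular Hausdorff and unique up to equivalence. Every map $f:X\to Y$ extends uniquely to a map $\widehat f:\widehat X\to\widehat Y$, and uniquely to a map $X^b\to Y^b$. Both constructions are functors.
2. If $X$ is compact, Čech-complete or interpretable, then so is $\widehat X$.
3. If $X$ is interpretable, then $X^b=\widehat X$, and the interpretation of open sets extends uniquely to Borel sets as above. The set assigned to a Borel set $A$ is the Borel interpretation of the subspace $A$. If $A$ is closed or $G_\delta$, it is also the interpretation of $A$.
4. Interpretation commutes with arbitrary products of compact spaces and countable products of interpretable spaces. Borel interpretation commutes with countable products of Borel subspaces of interpretable spaces.
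5. If $f$ is perfect, so is $\widehat f$. If $f$ is open with interpretable domain, then $\widehat f$ is open and $\widehat f[\widehat U]=\widehat{f[U]}$ for open $U$. If $X$ is interpretable and $X\to X/E$ is an open or perfect quotient map, then $\widehat{X/E}=\widehat X/\widehat E$.
6. Every interpretable structure embeds $\Sigma_1$-elementarily in its interpretation.
7. If $X$ is interpretable and $N\supseteq M$ is a transitive model of ZFC, then interpreting $X$ first in $N$ and then in $V$ gives $\widehat X$.

Sections 2–4 prove this. Section 5 derives the remaining theorems displayed in Zapletal's summary [Z, §2]. We do not revisit his counterexamples or his supplementary results on measures, Shoenfield absoluteness and Fremlin's construction.

### Previous proofs and what is new

Fremlin [F] treated generic extensions. To my knowledge, [Z] contains the only previous proof of the whole theorem. That proof imports Wicke's characterization of interpretable spaces by complete sieves and Michael's lemmas on normalizing sieves. It constructs $\widehat X$ a second time to show that sieves remain complete, and it builds new sieves for subspaces and products. For Borel sets it uses a recursively defined hierarchy of partial orders, one for each Borel code, made of nested sieve paths.

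Bannister [Ba] simplified existence and uniqueness by taking as points the filters that are completely prime over $M$. He also treated compact spaces and complete metric spaces. His product theorem concerns localic products, which can differ from topological ones. We use his definition of $\widehat X$.

The new contribution is the proof of the substantive parts, (2)–(7). We prove the Borel statement first, and only for compact spaces, where a single tree suffices (Lemma 2). The Čech-complete case then follows in one line, and open images follow by lifting points (Lemma 3). This eliminates sieves, the theorems of Wicke and Michael, the second construction, and the hierarchy of partial orders. The perfect mapping theorem also loses the completeness hypothesis it has in [Z].

The ingredients are classical. As in [Z], the set-theoretic input is absoluteness of well-foundedness. Lemma 1 is in the spirit of Morita's completions [Mo]. Truth assignments with witnesses are the usual way to show that Borel sets are analytic. The nested sets of Lemma 3 are familiar from work of Arhangel'skii and Pasynkov on open maps. Zapletal himself passes from compact spaces to $G_\delta$ sets to open images in [Z, §16], when comparing his finished theory with Fremlin's.

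## 2. The formal construction

### Points and maps

Let $\widehat X$ be the set of all functions $p:\tau\to\{0,1\}$ in $V$ that satisfy $p(\emptyset)=0$ and $p(X)=1$ and preserve finite intersections and unions of families in $M$. Give it the base
$$\widehat U=\{p:p(U)=1\},\qquad U\in\tau.$$
Identify $x\in X$ with the function recording which open sets contain $x$. Then $\widehat X$ is a preinterpretation and $\widehat U\cap X=U$. Since $\widehat\emptyset=\emptyset$, the set $X$ is dense in $\widehat X$, and $U$ is dense in $\widehat U$.

For closed $F$ put $\widehat F=\widehat X\setminus\widehat{X\setminus F}$. Then $\widehat U$ misses $\widehat F$ exactly when $U$ misses $F$, so $\widehat F$ is the closure of $F$ in $\widehat X$. Also, $F\subseteq U$ implies $\widehat F\subseteq\widehat U$, because $U$ and $X\setminus F$ cover $X$.

Each open $U$ is the union of the open $W$ with $\overline W\subseteq U$. Hence each $p\in\widehat U$ satisfies
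$$p\in\widehat W\subseteq\widehat{\overline W}\subseteq\widehat U$$
for one such $W$. Thus $\widehat X$ is regular. Being $T_0$, it is Hausdorff.

Any preinterpretation $(Z,\pi)$ has exactly one reduction to $\widehat X$: it sends $z$ to the function recording which $\pi(U)$ contain $z$. This is an embedding, since $Z$ is $T_0$ and $\pi[\tau]$ is a base. So, up to equivalence, *the preinterpretations are the spaces between $X$ and $\widehat X$, and the reductions are the inclusions*. In particular, $\widehat X$ is the unique interpretation.

For $f:X\to Y$ define $\widehat f(p)(U)=p(f^{-1}U)$. Then
$$\widehat f^{-1}\widehat U=\widehat{f^{-1}U}.$$
Thus $\widehat f$ is a continuous extension of $f$. It is unique by density, and functoriality follows.

If a family of maps $f_i:X\to X_i$ in $M$ induces the topology of $X$, then the sets $\widehat f_i^{-1}\widehat U$ form a subbase of $\widehat X$. Therefore
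$$(\widehat f_i)_i:\widehat X\longrightarrow\prod_i\widehat X_i\quad\text{is an embedding.}\tag{2.1}$$

In particular, for a subspace $A\subseteq X$ we regard $\widehat A$ as a subspace of $\widehat X$. It lies in the closure of $A$, and in $\widehat U$ for every open $U\supseteq A$. For open or closed $A$ this agrees with our earlier notation. Indeed, if $p$ lies in the set previously called $\widehat A$, then $p(U)$ depends only on $U\cap A$, and $U\cap A\mapsto p(U)$ is a point of the interpretation of $A$.

### Borel sets

The Borel sets are generated from the open sets by the single operation $(B_n)_n\mapsto X\setminus\bigcup_nB_n$. The *rank* of a Borel set is the stage at which it appears in this process in $M$. Since $M$ is transitive, induction on rank is valid in $V$.

Call $p\in\widehat X$ *tame* if it extends to a $\{0,1\}$-valued function on Borel sets that preserves complements and unions of $\omega$-sequences in $M$. The extension is unique by induction on rank, and we call it $p$ too. Points of $X$ are tame. For Borel $B$ put
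$$B^b=\{p\in\widehat X:p\text{ is tame and }p(B)=1\}.$$
By induction on rank, $B^b$ is Borel in $X^b$. Thus $X^b$ is a Borel preinterpretation. Every point of any Borel preinterpretation is tame, so $X^b$ is the unique Borel interpretation.

If $p$ is tame, then $B\mapsto p(f^{-1}B)$ shows that $\widehat f(p)$ is tame. So $\widehat f$ restricts to a map $f^b:X^b\to Y^b$, again unique by density, and
$$(f^b)^{-1}B^b=(f^{-1}B)^b.\tag{2.2}$$
This proves part (1).

For Borel $A\subseteq X$, *the subset $A^b$ of $X^b$ is the Borel interpretation of the subspace $A$*. A tame point of $\widehat A$ belongs to this subset by (2.2). Conversely, let $p\in\widehat X$ be tame with $p(A)=1$. Then $p(U\cap A)=p(U)$ for every open $U$. So the restriction of $p$ to the Borel subsets of $A$ is a tame point of $\widehat A$ whose image in $\widehat X$ is $p$.

### Convergence

Call a proper filter on $\widehat X$ *Cauchy* if every open cover of $X$ in $M$ has a member $U$ with $\widehat U$ in the filter.

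**Lemma 1.** *Every Cauchy filter $\mathcal F$ converges. In particular, if $X$ is compact, so is $\widehat X$.*

*Proof.* Put $p(U)=1$ exactly when $\widehat F\in\mathcal F$ for some closed $F\subseteq U$. This function is monotone, preserves finite intersections, and has the required values at $\emptyset$ and $X$.

To check unions, let $\mathcal U\in M$ be a family of open sets, and suppose $F\subseteq\bigcup\mathcal U$ and $\widehat F\in\mathcal F$. Cover $X$ by $X\setminus F$ and the open sets $W$ whose closures lie in members of $\mathcal U$. Since $\widehat{X\setminus F}\notin\mathcal F$, some such $\widehat W$ belongs to $\mathcal F$. Hence $p(U)=1$ for some $U\in\mathcal U$. Thus $p\in\widehat X$, and $\mathcal F$ contains every neighbourhood of $p$.

If $X$ is compact, every ultrafilter on $\widehat X$ is Cauchy. ∎

## 3. The two main lemmas

We use absoluteness of well-foundedness in the following form.

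**(A)** *Let $I,S\in M$, with $I$ countable in $M$. Let $\Phi\in M$ be a set of finite partial functions from $I$ to $S$. If some function $I\to S$ in $V$ extends no member of $\Phi$, then there is such a function in $M$.*

To prove this, we may assume $I=\omega$. The finite sequences extending no member of $\Phi$ form a tree in $M$. If the tree had no infinite branch in $M$, it would have an ordinal rank function there. That function would also exclude infinite branches in $V$.

**Lemma 2.** *If $K$ is compact, every point of $\widehat K$ is tame.*

*Proof.* In $M$, fix for each non-open Borel set $B$ a representation $B=K\setminus\bigcup_nB_n$ with all $B_n$ of smaller rank. Extend $p\in\widehat K$ recursively by setting $p(B)=1$ exactly when $p(B_n)=0$ for all $n$. We prove:

> If $\mathcal P,\mathcal N\in M$ are families of Borel sets, countable in $M$, with $p=1$ on $\mathcal P$ and $p=0$ on $\mathcal N$, then some $x\in K$ lies in every member of $\mathcal P$ and in no member of $\mathcal N$.

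This suffices. A failure of $p$ to preserve a complement, or the union of a sequence in $M$, would give two such families for which no $x$ exists.

In $M$, take a countable family $\mathcal A\supseteq\mathcal P\cup\mathcal N$ of Borel sets closed under the operations $B\mapsto B_n$. A *record* assigns to each $B\in\mathcal A$ a value $t(B)\in\{0,1\}$ and a witness $w(B)$. The witness is a closed subset of $K$ if $B$ is open, and a natural number otherwise. We require:

1. $t=1$ on $\mathcal P$ and $t=0$ on $\mathcal N$.
2. For open $B$: if $t(B)=1$ then $w(B)\subseteq B$, and if $t(B)=0$ then $w(B)\cap B=\emptyset$.
3. Any finitely many of the closed witnesses have a common point.
4. For non-open $B$ and each $n$: if $t(B)=1$ then $t(B_n)=0$, and if $t(B)=0$ and $w(B)=n$ then $t(B_n)=1$.

There is a record in $V$ with $t=p$. For open $B$ with $p(B)=1$, use regularity to choose a closed $w(B)\subseteq B$ with $p\in\widehat{w(B)}$. For open $B$ with $p(B)=0$, take $w(B)=K\setminus B$. The hat of any finite intersection of these sets contains $p$, which gives requirement 3. The recursion defining $p$ supplies the numerical witnesses.

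The system of requirements belongs to $M$, and each instance involves finitely many members of $\mathcal A$. By (A), there is a record $(t,w)$ in $M$. By compactness, its closed witnesses have a common point $x$. Requirements 2 and 4 show, by induction on rank, that $x\in B$ if and only if $t(B)=1$, for all $B\in\mathcal A$. Requirement 1 finishes the proof. ∎

The second lemma is plain topology, and we use it both in $M$ and in $V$. Let $Y=\bigcap_nG_n$, with each $G_n$ open in a compact space $K$, and let $f:Y\to X$ be a map. For $W\subseteq K$ write $f[W]$ for $f[W\cap Y]$. A *chain* is a sequence of open subsets of $K$ with
$$W_0=K,\qquad \overline{W_{n+1}}\subseteq W_n\cap G_n.$$

**Lemma 3.** *For every chain, $L=\bigcap_nW_n$ is a compact subset of $Y$, and every open set containing $f[L]$ contains some $f[W_n]$. Consequently $\bigcap_n\overline{f[W_n]}=f[L]$.*

*Proof.* We have $L=\bigcap_n\overline{W_n}\subseteq Y$. If $O\supseteq f[L]$ is open, write $f^{-1}O=O'\cap Y$ with $O'$ open in $K$. Then $O'\supseteq L$, so by compactness $O'$ contains some $W_n$. For the last assertion, separate any point outside the compact set $f[L]$ from that set by disjoint open sets. ∎

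Chains will be built using the following consequence of the regularity of $K$. For open $W\subseteq K$ and each $n$,
$$f[W]=\bigcup\{f[W']:W'\text{ open},\ \overline{W'}\subseteq W\cap G_n\}.\tag{3.1}$$
If $f$ is open, this is a directed union of open sets.

## 4. Proof of parts (2)–(7)

A *presentation* of an interpretable space $X$ consists of a compact space $K$, a set $Y=\bigcap_nG_n$ with each $G_n$ open in $K$, and an open surjection $f:Y\to X$. Fix one in $M$.

**Čech-complete spaces.** By Lemmas 1 and 2, $\widehat K$ is compact and all its points are tame. Therefore
$$\widehat Y\subseteq\bigcap_n\widehat G_n=Y^b\subseteq\widehat Y.\tag{4.1}$$
So $\widehat Y$ is Čech-complete and all its points are tame.

**Open images.** Let $q\in\widehat X$. Using (3.1), recursively choose a chain with terms in $M$ such that $q\in\widehat{f[W_n]}$ for all $n$. The whole sequence need not belong to $M$. The sets $\widehat W_n$ form a chain for $\widehat Y=\bigcap_n\widehat G_n\subseteq\widehat K$. The point $q$ lies in the closure of $f[W_n]$, hence in that of $\widehat f[\widehat W_n]$. By Lemma 3 in $V$, it lies in the range of $\widehat f$. Thus $\widehat f$ is onto.

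An open $U\subseteq Y$ is again Čech-complete. Applying this result to $f:U\to f[U]$ gives $\widehat f[\widehat U]=\widehat{f[U]}$. So $\widehat f$ is open and $\widehat X$ is interpretable. This proves (2).

**Borel sets.** Every point of $\widehat X$ is the image of a tame point, and hence is tame. So $X^b=\widehat X$. Borel subspaces and closed subspaces were identified in Section 2. For $G_\delta$ subspaces, repeat (4.1) with $X$ in place of $K$. This proves (3).

**Products.** By (2.1), the natural map $e:\widehat{\prod X_i}\to\prod\widehat X_i$ is an embedding. Its range contains the ground model product, which is dense. If the factors are compact, the range is compact, so $e$ is onto.

For countably many interpretable factors, choose presentations $f_n:Y_n\to X_n$ in $M$, with $Y_n=\bigcap_mG_{nm}\subseteq K_n$. The set $\prod Y_n$ is the intersection of the cylinders over the $G_{nm}$ in $\prod K_n$. By the compact case and (4.1), it is interpreted as $\prod\widehat Y_n$. Under this identification,
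$$e\circ\widehat{\textstyle\prod f_n}=\textstyle\prod\widehat f_n.$$
The right side is onto, so $e$ is onto.

The product $\prod X_n$ is interpretable, since $\prod f_n$ is an open surjection. For a sequence of Borel sets $A_n\subseteq X_n$ in $M$, write $\prod A_n$ as the intersection of the cylinders over the $A_n$. Part (3) and (2.2) give $(\prod A_n)^b=\prod A_n^b$. This proves (4).

**Open maps, perfect maps and quotients.** Let $g:X\to X'$ be open, with $X$ presented by $f$. For open $U\subseteq X$ put $O=f^{-1}U$. The result on open images, applied to $f|O$ and $gf|O$, gives
$$\widehat g[\widehat U]=\widehat g\widehat f[\widehat O]=\widehat{g[U]}.$$

Next let $g:X\to X'$ be a perfect map between arbitrary spaces. We use the standard criterion that a map of Hausdorff spaces is closed with compact fibres if every ultrafilter with convergent image converges [Bo, I.10.2]. Let $\mathcal F$ be an ultrafilter on $\widehat X$ whose image converges to $q$, and let $\mathcal U\in M$ be an open cover of $X$.

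Since $g$ is perfect, $X'$ is covered by the open sets $W$ such that finitely many members of $\mathcal U$ cover $g^{-1}W$. For one of them $q\in\widehat W$. Then $\widehat{g^{-1}W}\in\mathcal F$, so $\widehat U\in\mathcal F$ for some $U\in\mathcal U$. By Lemma 1, $\mathcal F$ converges. The range of $\widehat g$ is thus closed and dense, so $\widehat g$ is perfect.

If $g:X\to X/E$ is as in (5), then $\widehat g$ is an open or closed surjection, hence a quotient map. The complement of $E$ is the union of the sets $g^{-1}U\times g^{-1}U'$ with $U,U'$ open and disjoint. Taking hats and using (4) gives
$$\widehat E=\{(p,p'):\widehat g(p)=\widehat g(p')\}.$$
This proves (5). Taking $g$ to be the identity shows that equality is interpreted as equality.

**Structures.** By (4), finite products of sorts are interpreted as products. Allow parameters from the ground structure. By induction and (2.2), each term defines a map $t$ on a Borel set $D$ in $M$, and defines $t^b$ on $D^b$ in the interpreted structure. By (2.2) and (3), a quantifier-free formula therefore defines a Borel set $B$ in $M$ and defines $B^b$ in the interpreted structure. Since $B\subseteq B^b$ and $\emptyset^b=\emptyset$, one set is nonempty exactly when the other is. This proves (6).

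**Intermediate models.** Write $X''$ for the result of interpreting in two steps. It is a preinterpretation over $M$, so it has a canonical embedding $r_X:X''\to\widehat X$. These embeddings commute with interpreted maps, by density.

The range of $r_K$ is compact and dense, so $r_K$ is onto. It carries $G_n''$ onto $\widehat G_n$. By (4.1), it therefore carries $Y''=\bigcap G_n''$ onto $\widehat Y$. Hence $r_X\circ f''=\widehat f\circ r_Y$ is onto, and so is $r_X$. This proves (7) and completes the proof of the Main Theorem. ∎

## 5. The remaining preservation results

### 5.1. Complete metric spaces

*A complete metric space $(X,d)$ of $M$ is interpreted as its completion $Z$ in $V$.*

Write $B(x,r)$ for open balls in $X$ of rational radius. For $p\in\widehat X$, the sets $U$ with $p(U)=1$ form a filter base containing arbitrarily small balls. Let $h(p)\in Z$ be its limit. Then
$$p\in\widehat{B(x,r)}\iff d(x,h(p))<r.$$
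The forward implication uses $B(x,r)=\bigcup_{s<r}B(x,s)$, and the converse follows from convergence. Hence $h$ is an embedding fixing $X$.

Given $z\in Z$, choose $x_n\in X$ with $d(x_n,z)<2^{-n-1}$. Then $d(x_m,x_n)<2^{-m}$ for $m<n$. Let $\mathcal U\in M$ be an open cover. If no $B(x_m,2^{-m})$ lay in a member of $\mathcal U$, then (A) would give a sequence in $M$ with these last two properties. Its limit would lie in no member of $\mathcal U$, which is impossible.

So the tails of $(x_n)$ generate a Cauchy filter. Its limit $p\in\widehat X$ satisfies $h(p)=z$. ∎

In particular, $\mathbb R^M$ is interpreted as $\mathbb R$. The result also covers complete uniformities with a countable base, since these are induced by complete metrics.

### 5.2. Function spaces

*If $K$ is compact and $Y$ is a complete metric space, then $C(K,Y)$ is interpreted as $C(\widehat K,\widehat Y)$.*

The supremum metric induces the compact-open topology, and $f\mapsto\widehat f$ is an isometry by density. By 5.1, it suffices to show that its range is dense.

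Fix $g\in C(\widehat K,\widehat Y)$ and a rational $\varepsilon>0$, and put $\delta_n=2^{-n}\varepsilon$. For each $n$, cover $\widehat K$ by finitely many sets $\widehat U_j$ such that, on $\widehat U_j$, the map $g$ stays within $\delta_n$ of some $y_j\in Y$. Put $s_n(x)=y_j$ for the least $j$ with $x\in U_j$. This possibly discontinuous function belongs to $M$ and is within $\delta_n$ of $g$ on $K$. Thus:

- $d(s_n,s_{n+1})\le2\delta_n$;
- $K$ is covered by open sets whose $s_n$-images have diameter at most $4\delta_n$.

By (A), $M$ contains a sequence with these two properties and the same $s_0$. It converges uniformly to a continuous $f$ with $d(f,s_0)\le4\varepsilon$. Hence $d(\widehat f,g)\le5\varepsilon$. ∎

### 5.3. Recognizing compact interpretations

*Let $K$ be compact in $M$, let $Z$ be compact in $V$, and let $e:K\to Z$ be a function with dense range. Suppose $(g_i)_{i\in I}\in M$ and $(g_i')_{i\in I}$ are point-separating families of continuous real functions on $K$ and $Z$, with $g_i'e=g_i$. Then $e$ extends to a homeomorphism $\widehat K\to Z$.*

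By (2.1) and compactness, $(\widehat g_i)$ and $(g_i')$ embed $\widehat K$ and $Z$ in $\mathbb R^I$. Both images are the closure of the image of $K$. ∎

### 5.4. Banach spaces

*Let $E$ be a real Banach space. Its weak\* dual unit ball is interpreted as that of $\widehat E$. If $E$ is uniformly convex, its normed dual is interpreted as $(\widehat E)^*$.*

By 5.1, $\widehat E$ is the Banach completion of $E$. Each $\varphi\in E^*$ extends to a functional $\widehat\varphi$ of the same norm. Let $D$ be the weak\* closure of $\{\widehat\varphi:\|\varphi\|\le1\}$, a compact convex set. Hahn–Banach in $M$ gives
$$\sup_{\psi\in D}\psi(x)=\|x\|$$
for $x\in E$, and hence for all $x\in\widehat E$. By the separation theorem, $D$ is the whole dual unit ball. Now apply 5.3 to the evaluations at points of $E$.

By 5.1, the normed dual is interpreted as the norm closure of $\{\widehat\varphi:\varphi\in E^*\}$. We have just shown that this subspace is weak\* dense. If $E$ is uniformly convex, so is its completion, which is then reflexive by the Milman–Pettis theorem. The subspace is therefore weakly dense. Being norm closed, it is the whole dual. ∎

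### 5.5. Hyperspaces

Let $\mathcal K(X)$ be the space of nonempty compact subsets of $X$. Write $\Box A=\{C:C\subseteq A\}$ and $\Diamond A=\{C:C\cap A\ne\emptyset\}$. For open $A$ these sets generate the Vietoris topology. It is regular Hausdorff, and it is compact when $X$ is compact [Mi].

*If $X$ is interpretable, then $C\mapsto\widehat C$ extends to a homeomorphism $\widehat{\mathcal K(X)}\to\mathcal K(\widehat X)$.*

Whenever this conclusion holds, we also have
$$\widehat{\Box U}=\Box\widehat U,\qquad\widehat{\Diamond U}=\Diamond\widehat U\tag{5.1}$$
for open $U$. Indeed, for closed $F$, approximation by finite subsets of $X$ shows that the closures of $\Box F$ and $\Diamond F$ in $\mathcal K(\widehat X)$ are $\Box\widehat F$ and $\Diamond\widehat F$. Now take complements.

Fix a presentation of $X$. For $K$, apply 5.3 to the functions $C\mapsto\max_C\varphi$ and $D\mapsto\max_D\widehat\varphi$, where $\varphi\in C(K,\mathbb R)^M$. They separate points by Urysohn's lemma in $M$, and the finite subsets of $K$ are dense in $\mathcal K(\widehat K)$. For $Y$, apply (4.1) and (5.1) to $\mathcal K(Y)=\bigcap_n\Box G_n$.

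The image map $\mathcal K(f):\mathcal K(Y)\to\mathcal K(X)$ is onto. Indeed, given compact $C\subseteq X$, use (3.1) to choose a chain with $C\subseteq f[W_n]$ for all $n$. Lemma 3 gives $C=f[L\cap f^{-1}C]$.

This map is also open. For open $U_1,\dots,U_k\subseteq U\subseteq Y$, it maps $\Box U\cap\bigcap_i\Diamond U_i$ onto $\Box f[U]\cap\bigcap_i\Diamond f[U_i]$. To see this, lift $C$ inside $U$ and add a point of each $U_i\cap f^{-1}C$.

Use this in $M$, together with (5), and also in $V$. It shows that $\widehat{\mathcal K(f)}$ and $\mathcal K(\widehat f)$ are open surjections with the same domain $\mathcal K(\widehat Y)$. By (5.1) for $Y$, each identifies two points exactly when they belong to the same sets $\Box\widehat f^{-1}\widehat U$ and $\Diamond\widehat f^{-1}\widehat U$, for open $U\subseteq X$. So they define the same quotient. The resulting homeomorphism sends $C=f[D]$ to $\widehat f[\widehat D]=\widehat C$. ∎

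### 5.6. Elementary submodels

*Let $X$ be interpretable in $V$, and let $X\in N\prec H_\theta$ with $\theta$ large. Suppose some base of $X$ is both an element and a subset of $N$. Then $X$ is the interpretation of its image $X_0$ in the transitive collapse of $N$.*

For a family $\mathcal U\in N$ of open sets, the base and elementarity give $\bigcup\mathcal U=\bigcup(\mathcal U\cap N)$. So $X$ is a preinterpretation, and we may regard it as a subspace of $\widehat{X_0}$. Identify the open sets of $X_0$ with the open sets of $X$ that belong to $N$.

Take a presentation of $X$ in $N$, and let $q\in\widehat{X_0}$. By (3.1), there is a chain with terms in $N$ such that $q\in\widehat{f[W_n]}$ for all $n$. Lemma 3, applied to $f:Y\to\widehat{X_0}$, gives $q\in f[L]\subseteq X$. ∎

### 5.7. Covering properties and connectedness

*Let $X$ be interpretable. If $X$ is Lindelöf, paracompact or metacompact, so is $\widehat X$. If $X$ is connected and locally connected, then $\widehat X$ is connected.*

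Applied to open subspaces, this gives the four local preservation results of [Z]. There "locally" means having a base of open sets with the property. We adapt the descent argument of [Z, §14].

Fix a presentation and an open cover $\mathcal C$ of $\widehat X$. No collection of open subsets of $X$, which we call *bad*, can satisfy all of the following:

- (a) $X$ is bad.
- (b) For bad $U$, no finite part of $\mathcal C$ covers $\widehat U$.
- (c) If $U$ is bad and $\mathcal O\in M$ is an open cover of $\overline U$, then some member of $\mathcal O$ contains the closure of a bad set.

Indeed, (a), (c) and (3.1) would give a chain and bad sets $U_n$ with $\overline{U_n}\subseteq f[W_n]$. By Lemma 3 in $V$, finitely many members of $\mathcal C$ cover some $\widehat f[\widehat W_n]=\widehat{f[W_n]}$. This contradicts (b).

For the three covering properties, let *small* mean countable, locally finite or point-finite, respectively. The hats of a small open family in $M$ form a small family. For local finiteness, interpret a witnessing cover. For point-finiteness, apply (3) to $\bigcap_kO_k=\emptyset$, where $O_k$ is the union of all intersections of $k$ distinct members.

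Call $U$ bad if $\widehat U$ is not the union of a small open family refining $\mathcal C$. Then (b) is clear. For (c), cover $X$ by $X\setminus\overline U$ and the open sets whose closures lie in members of $\mathcal O$. Take a small open refinement and intersect it with $U$. If no nonempty piece were bad, their witnessing families would combine to show that $U$ is not bad. So (c) holds, and (a) must fail, as required.

For connectedness, suppose $\widehat X$ is the disjoint union of nonempty open sets $P,Q$. Let $\mathcal C$ consist of the basic sets $\widehat U$ contained in $P$ or in $Q$. Call $U$ bad if it is connected and $\widehat U$ meets both $P$ and $Q$. Then (a) holds. So does (b), since a finite cover would disconnect $U$ in $M$.

For (c), write $U$ in $M$ as a union of nonempty connected open sets whose closures lie in members of $\mathcal O$. Any two are linked by a finite sequence of overlapping ones. If none were bad, all their hats would lie on the same side of the partition. So (c) holds too, a contradiction. ∎

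### 5.8. Bounding extensions

*Suppose every countable subset of $M$ is contained in a set countable in $M$, and every element of $\omega^\omega$ is pointwise dominated by one in $M$. Then $X^b=\widehat X$ for every space $X$ of $M$.*

Follow the proof of Lemma 2 with $X$ in place of $K$. We only need a record in $M$ whose closed witnesses have a common point. If $\mathcal A$ is finite, the record obtained from $p$ will do. Otherwise enumerate $\mathcal A$ in $M$. The hypotheses give a sequence $(S_n)\in M$ of finite sets such that the $n$th entry of that record lies in $S_n$.

Let $T\in M$ be the tree of finite partial records, violating no requirement, whose $n$th entries lie in $S_n$. For $s\in T$, let $F_s$ be the intersection of its closed witnesses. The sets $F_n=\bigcup_{|s|=n}F_s$ are closed, and
$$p\in\bigcap_n\widehat F_n=\widehat{\textstyle\bigcap_nF_n}.$$
So there is $x\in\bigcap_nF_n$. König's lemma in $M$, applied to $\{s\in T:x\in F_s\}$, gives the required record. ∎

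### 5.9. Dynamics

Interpretable groups and their continuous actions on interpretable spaces are preserved by (6), since their axioms are universal. Minimality says that the translates of every nonempty open set cover the space, so it is preserved too. For a self-map of a compact space $K$, topological entropy is unchanged. Indeed, hats preserve joins, preimages and least subcover sizes of finite open covers, and every open cover of $\widehat K$ is refined by the hats of a finite open cover of $K$.
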